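\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}_{m,d}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{The Optimal Second Eigenvalue Threshold for Edge-Disjoint Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cioab\u{a}, Ostuni, Park, Potluri, Wakhare, and Wong constructed $d$-regular graphs $\G$ with at most $m$ edge-disjoint spanning trees, and asked for the optimal bound $g(m,d)$ on the second largest eigenvalue that forces $m+1$ such trees. We prove that $g(m,d)=d-\frac{2m+1}{d+3}-\Theta(m^2/d^3)$ for all $d\ge 2m+2\ge4$. When $d$ is at least a constant times $m^{3/2}$, we determine $g(m,d)$ to within $O(m/d^3)$, and we show that $g(m,d)=\lambda_2(\G)$ if and only if $2m+1$ is prime.
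\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. For a graph $G$ on $n$ vertices, $\lambda_1\ge\cdots\ge\lambda_n$ are the eigenvalues of the adjacency matrix $A$, and $\mu_1\le\cdots\le\mu_n$ are those of the Laplacian $L$. Thus $\mu_2=d-\lambda_2$ if $G$ is $d$-regular. We write $\sigma(G)$ for the largest number of edge-disjoint spanning trees of $G$. Throughout, $m\ge1$ is an integer and
\[q=2m+1.\]

In response to a question of Seymour, Cioab\u{a} and Wong \cite{CW} gave conditions on $\lambda_2$ that force two or three edge-disjoint spanning trees in a regular graph, and conjectured an extension to any number of trees. Liu, Hong, Gu, and Lai proved the conjecture.

\begin{thm}[\cite{LHGL}]\label{lhgl}
If $G$ has minimum degree $\delta\ge2m+2$ and $\lambda_2(G)<\delta-\frac{q}{\delta+1}$, then $\sigma(G)\ge m+1$.
\end{thm}

Extending examples from \cite{CW}, Cioab\u{a}, Ostuni, Park, Potluri, Wakhare, and Wong showed that little room is left in this bound.

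\begin{thm}[\cite{COPPWW}]\label{source}
For $d\ge2m+2$, the $d$-regular graph $\G$ (see Section \ref{construction}) satisfies $\sigma(\G)\le m$ and $d-\frac{q}{d+1}\le\lambda_2(\G)<d-\frac{q}{d+3}$.
\end{thm}

They asked for the optimal threshold
\[g(m,d)=\inf\{\lambda_2(G): G\text{ is $d$-regular and }\sigma(G)\le m\},\]
and for the \emph{extremal} graphs, those that attain it. Theorems \ref{lhgl} and \ref{source} confine $g(m,d)$ to an interval whose length has order $m/d^2$. Our first result improves both ends of this interval.

\begin{thm}\label{all}
Let $d\ge2m+2$.
\begin{enumerate}
\item[(a)] If $G$ has minimum degree $d$ and $\lambda_2(G)<\frac12\big(d-2+\sqrt{(d+2)^2-4q}\big)$, then $\sigma(G)\ge m+1$.
\item[(b)] If $d\ge4m-1$, $G$ is $d$-regular, and $\lambda_2(G)<\frac14\big(3d-3+\sqrt{(d+3)^2-8q}\big)$, then $\sigma(G)\ge m+1$.
\item[(c)] We have
\[d-\frac{q}{d+3}-\frac{4q^2}{(d+1)^2(d+3)}\le g(m,d)\le d-\frac q{d+3}-\frac{q^2}{15(d+3)^3}.\]
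\end{enumerate}
\end{thm}

The natural guess is that $\G$ is always extremal. For large $d$, whether this is so depends on the factorization of $2m+1$.

\begin{thm}\label{main}
Let $d\ge15000\,m^{3/2}$.
\begin{enumerate}
\item[(a)] We have
\[\Big|\,g(m,d)-\frac{d-3+\sqrt{(d+3)^2-4q}}{2}\,\Big|\le\frac{32q}{d^3}.\]
Extremal graphs exist, and each has $t(d+1)$ vertices for some $t\le q$ with $\gcd(t,q)\ge3$.
\item[(b)] If $q$ is prime, then $g(m,d)=\lambda_2(\G)$. Every extremal graph has a partition into $q$ parts of size $d+1$ with between $mq$ and $mq+m-1$ edges joining different parts. The extremal graphs with exactly $mq$ such edges are the graphs $G_d(\C)$ of Section \ref{construction} for which $\C$ is a Steiner system of order $q$.
\end{enumerate}
\end{thm}

We have not optimized the constants. The primality hypothesis in (b) is necessary, and so is some lower bound on $d$ beyond $2m+2$.

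\begin{thm}\label{not}
Let $d\ge2m+2$. If $q$ is composite, or if $d$ is even and $d\le3m-1$, then $g(m,d)<\lambda_2(\G)$.
\end{thm}

Other work on Seymour's question has assumed large girth \cite{LLT}, used the spectral radius \cite{FGL}, or asked for an additional forest \cite{CZ,GW}. As far as we know, Theorems \ref{lhgl} and \ref{source} were the best bounds on $g(m,d)$. Exact thresholds are known for edge-connectivity \cite{C,OPPY} and essential edge-connectivity \cite{WZ}, where the obstruction is a single cut. Our test vector for a cut comes from the four-part partition in \cite{C,OPPY}, and the proof of Theorem \ref{all}(a) starts from a pair of parts, as in \cite{LHGL}.

In Section \ref{graphs} we generalize the construction of $\G$ and prove Theorem \ref{not}. In Section \ref{cuts} we prove Theorem \ref{all}, by using the maximum adjacency ordering of Nagamochi and Ibaraki \cite{NI} to turn a Nash-Williams/Tutte partition into one sparse cut. This is where $\gcd(t,q)$ enters. In Section \ref{bound} we prove Theorem \ref{main}(a). In Section \ref{prime} we prove Theorem \ref{main}(b) with a Lanczos recurrence, in which integrality forces every vector to be an indicator vector.

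\section{Graph Construction}\label{graphs}

From now on $d\ge2m+2$. We write $\one_S$ for the indicator vector of $S$, $\bar S$ for the complement of $S$, and $e(S,S')$ for the number of edges between $S$ and $S'$.

\subsection{Construction}\label{construction}
Let $\C$ be a collection of cycles on $t$ points, with each point in at most $(d+1)/2$ cycles. We allow repeated cycles and cycles of length $2$. For each point $i$, take a copy of $K_{d+1}$ on a set $V_i$. For each cycle $(i_1,\dots,i_\ell)$ and each $j$, delete an edge $a_jb_j$ inside $V_{i_j}$ and add the edge $b_ja_{j+1}$, with indices modulo $\ell$. All deleted edges are chosen to be pairwise disjoint. The result is a $d$-regular graph $G_d(\C)$.

For odd $t$, let $\C_t$ consist of the cycles $(i,i+a,i+2a,\dots)$ in $\mathbb Z_t$ with $1\le a\le(t-1)/2$, each taken once. The graph of \cite{COPPWW} is $\G=G_d(\C_q)$.

By a \emph{Steiner system of order $t$} we mean a Steiner $t$-cycle system on $t$ points (see \cite{LR}). This is a collection of $t$-cycles such that, for each $1\le k\le(t-1)/2$, any two points are at distance $k$ in exactly one cycle. If $p$ is an odd prime, then $\C_p$ is a Steiner system.

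If $q$ is composite, fix a prime $p\mid q$ and add to $\C_p$ exactly $(q/p-1)/2$ cycles of length $2$ on each pair of points. Call the resulting graph $\mathcal H_{m,d}$.

\subsection{Spanning Trees}
Given a partition $V_1,\dots,V_t$ of $V(G)$, an edge is \emph{crossing} if it joins different parts. We call the partition \emph{deficient} if it has at most $(m+1)(t-1)-1$ crossing edges.

\begin{thm}[Nash-Williams/Tutte \cite{NW,T}]
We have $\sigma(G)\le m$ if and only if $G$ has a deficient partition.
\end{thm}

In $\G$, in $\mathcal H_{m,d}$, and in $G_d(\C)$ for a Steiner system $\C$ of order $q$, there are $t\ge3$ parts and any two are joined by $q/t$ edges. Hence all these graphs have $\sigma\le m$.

Put $r_i=e(V_i,\bar V_i)$. A partition is deficient exactly when
\begin{equation}\label{def}
\sum_i(q+1-r_i)\ge q+3.
\end{equation}
Suppose that $G$ has minimum degree $d$. Call $V_i$ \emph{large} if $|V_i|\ge d+1$, and \emph{small} otherwise. A small part has $r_i\ge|V_i|(d+1-|V_i|)\ge d\ge q+1$. So a deficient partition has at least two large parts, and if it also has a small part, then
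\begin{equation}\label{small}
\sum_{V_i\text{ large}}(q+1-r_i)\ge d+2.
\end{equation}
If $G$ is $d$-regular, then $r_i\equiv d|V_i|\pmod 2$. In particular $r_i$ is even when $|V_i|=d+1$.

\subsection{Eigenvalues}
Let $z\ge4$ and let $\ell\ge3$ be odd. Define
\[\tau_{\ell-1}=z-1,\qquad \tau_j=z-\frac1{\tau_{j+1}}\quad(1\le j\le\ell-2),\]
and put
\[\varphi_\ell(z)=\Big(z+1+\frac z{\tau_1-1}\Big)^{-1}=\frac1{z+2+\varepsilon_\ell(z)},\qquad\text{where } \varepsilon_\ell(z)=\frac{1+1/\tau_2}{\tau_1-1}.\]
Also put $\varphi_2(z)=1/(z+2)$. We have $z-1\le\tau_j<z$, and $\tau_1,\tau_2$ increase with $z$ and with $\ell$. Hence $\varepsilon_\ell(z)$ decreases with $z$ and with $\ell$, and
\begin{equation}\label{eps}
\frac1{z-1}<\varepsilon_\ell(z)\le\frac1{z-2}.
\end{equation}
It follows that there is a unique $\theta\in(0,1)$ with $\theta=q\,\varphi_q(d+1-\theta)$. For the rest of the paper we fix $z=d+1-\theta$ and $\varepsilon=\varepsilon_q(z)$, so that
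\begin{equation}\label{theta}
\theta(d+3-\theta+\varepsilon)=q,\qquad \theta<\frac q{d+2},\qquad \varepsilon<\frac1{d-2}.
\end{equation}

Say that vectors $\xi_0,\dots,\xi_{\ell-1}$ form a \emph{chain} for a matrix $T$ if, with the convention $\xi_{-1}=\xi_0$,
\begin{equation}\label{chain}
T\xi_j=(-1)^j(\xi_{j-1}-\xi_{j+1})\qquad(0\le j\le\ell-2).
\end{equation}
For a chain put $\zeta=T\sum_j\xi_j$. Summing \eqref{chain} gives $\zeta=T\xi_{\ell-1}-\xi_{\ell-2}+\xi_{\ell-1}$. Define
\[c_0=\frac1{z+1-1/\tau_1}=\frac{1-\varphi_\ell}z,\qquad c_{j+1}=\frac{(-1)^jc_j}{\tau_{j+1}}.\]
Comparing coefficients, we get
\begin{equation}\label{solve}
(zI+T)\sum_{j=0}^{\ell-1}c_j\xi_j=\xi_0+c_{\ell-1}\zeta.
\end{equation}

Now let a $d$-regular graph be partitioned into $t$ parts of size $d+1$. Let $B$ be the matrix with columns $\one_{V_i}$, and put $W=BB^T-A-I$. Then $W\one=0$ and $L=(d+1)I+W-BB^T$. If a vertex $v$ lies on $D_v$ crossing edges, then its row of $W$ has $D_v$ entries $-1$ at its neighbors in other parts, $D_v$ entries $+1$ at its non-neighbors in its own part, and zeros elsewhere. We call $v$ a \emph{port} if $D_v>0$.

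\begin{lem}\label{examples}
We have $\mu_2(\G)\le\theta$. If $\C$ is a Steiner system of order $q$, then $\mu_2(G_d(\C))=\theta$. If $q$ is composite, then $\mu_2(\mathcal H_{m,d})>\theta$. In particular $g(m,d)\le d-\theta$ in all cases.
\end{lem}

\begin{proof}
In $G_d(\C)$ we have $\|W\|\le2$, so $zI+W$ is positive definite. Put $F=B^T(zI+W)^{-1}B$. By Schur complements, $L-\theta I=zI+W-BB^T$ and $I-F$ have equally many negative eigenvalues and equally many zero eigenvalues. Since $F\one=\frac{d+1}z\one$ and $d+1>z$, the number $\mu_2-\theta$ has the same sign as $1-f$, where $f$ is the largest eigenvalue of $F$ on $\one^\perp$.

A cycle of length $\ell$ in $\C$ corresponds to a cycle of $2\ell$ ports, on which $W$ alternates in sign. Suppose that it passes through $V_i$, and let $\xi_j$ be the indicator of the two ports at distance $j$ from its deleted edge in $V_i$. For odd $\ell$ these vectors form a chain for $W$ with $\zeta=0$, so \eqref{solve} gives $(zI+W)^{-1}\xi_0=\sum c_j\xi_j$. For $\ell=2$ we have $(zI+W)^{-1}\xi_0=((z+1)\xi_0+\xi_1)/(z(z+2))$. In both cases $\xi_0^T(zI+W)^{-1}\xi_0=2(1-\varphi_\ell)/z$. Hence
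\[zF_{ii}=d+1-2\sum_{C\in\C,\ C\ni i}\varphi_{|C|}.\]
For the graphs in the lemma this does not depend on $i$. So the mean eigenvalue of $F$ on $\one^\perp$ is $1+(\theta-\Theta)/z$, where $\Theta=\frac{2t}{t-1}\sum_{C\ni i}\varphi_{|C|}$.

In $\G$, each point lies in $m$ cycles of odd length at most $q$. Thus $\Theta\le q\varphi_q=\theta$ and $f\ge1$.

In the other two cases, the formulas for $(zI+W)^{-1}\xi_0$ and the Steiner property show that the off-diagonal entries of $F$ are all equal. So $f$ equals the mean. A Steiner system of order $q$ has $\Theta=\theta$. For $\mathcal H_{m,d}$ we have $\Theta=p\varphi_p+(q-p)\varphi_2$, that is,
\[\Theta-\theta=q(\varphi_2-\varphi_q)-p(\varphi_2-\varphi_p).\]
This is positive, because \eqref{eps} gives $(\varphi_2-\varphi_p)/(\varphi_2-\varphi_q)\le\varepsilon_p/\varepsilon_q<3\le q/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{not}]
The composite case follows from Lemma \ref{examples}. Let $d$ be even with $d\le3m-1$. In $\G$, contract $V_0$ to a vertex $v$, which has degree $2m$. Choose $(d-2m)/2$ disjoint edges $ab$ among the non-ports of $V_1$, and replace each by the path $avb$. The new graph $G'$ is $d$-regular. Its $q$ parts have $mq+d-2m\le(m+1)(q-1)-1$ crossing edges, so $\sigma(G')\le m$.

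Put $\mu=\mu_2(G')$ and suppose that $\mu\le\mu_2(\G)$, so that $\mu<1$. Let $y\perp\one$ be an eigenvector of $G'$ for $\mu$. The ends $a,b$ of a replaced edge have the same neighbors in $G'$, so $y_a=y_b$. Extend $y$ to a vector $\tilde y$ on $\G$ by giving every vertex of $V_0$ the value $y_v$. With $L$ and $n$ referring to $\G$,
\[\tilde y^TL\tilde y\le\mu|y|^2,\qquad \min_{c}|\tilde y-c\one|^2=|y|^2+d(1-d/n)y_v^2 .\]
This forces $y_v=0$, and makes $\tilde y$ an eigenvector of $\G$ for $\mu$ that vanishes on $V_0$.

The eigenvalue equation reads $((d+1-\mu)I+W)\tilde y=Bs$, where $s=B^T\tilde y$. At the ports of $V_0$, it shows that $\tilde y$ vanishes on their neighbors. At these neighbors, one in each other part, it shows that every $s_i$ is an entry of $\tilde y$. Hence $(d-1-\mu)\|\tilde y\|_\infty\le\|s\|_\infty\le\|\tilde y\|_\infty$. So $\tilde y=0$, a contradiction.
\end{proof}

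\section{Sparse Cuts}\label{cuts}

\begin{proof}[Proof of Theorem \ref{all}(a)]
Suppose that $G$ has a deficient partition, and let $r_1$ be the least $r_i$. If $e(V_1,V_i)\ge q+1-r_i$ for all $i\ne1$, then $\sum_i(q+1-r_i)\le q+1$, contrary to \eqref{def}. So we may assume that $r_j+e(V_1,V_2)\le q$ for $j=1,2$. Both parts are then large. Put $n_j=|V_j|$, and choose a set $P_j\subset V_j$ of size $q$ containing every vertex of $V_j$ with a neighbor outside $V_j$.

Let $y$ equal $a_j$ on $V_j\setminus P_j$, equal $b_j$ on $P_j$, and vanish elsewhere. Since $(b_1-b_2)^2\le2b_1^2+2b_2^2$,
\[y^TLy\le\sum_{j=1}^2\big(q(n_j-q)(a_j-b_j)^2+qb_j^2\big),\qquad |y|^2=\sum_{j=1}^2\big((n_j-q)a_j^2+qb_j^2\big).\]
The least ratio of the two $j$th summands is the smaller root of $x^2-(n_j+1)x+q$. This root decreases with $n_j$. By the Courant--Fischer theorem, $\mu=\mu_2(G)$ is at most the smaller root of $x^2-(d+2)x+q$. That is,
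\begin{equation}\label{first}
\mu<1\quad\text{and}\quad\mu(d+2-\mu)\le q.
\end{equation}
Weyl's inequality gives $\lambda_2\ge d-\mu$, which completes the proof.
\end{proof}

From now on $G$ is a connected $d$-regular graph with a deficient partition, and $\mu=\mu_2(G)$. For a nonempty proper subset $S$ of $V(G)$, put
\[h(S)=(d+1)\,e(S,\bar S)\Big(\frac1{|S|}+\frac1{|\bar S|}\Big).\]
If $S$ contains $s$ large parts and $\bar S$ contains $u$ large parts, then $h(S)\le e(S,\bar S)(1/s+1/u)$.

\begin{lem}\label{cut}
Suppose that $h(S)\le q$, and put $e=e(S,\bar S)$. Choose sets $P\subseteq S$ and $P'\subseteq\bar S$ of size $e$ that together contain all ends of the edges between $S$ and $\bar S$. Define $\kappa$ by $\kappa e=e(P,S\setminus P)+e(P',\bar S\setminus P')$. Then
\begin{equation}\label{cutineq}
\frac{\mu(d+1)}{h(S)}\le1-\frac{(2-\mu)^2}{\kappa+4-2\mu}.
\end{equation}
In particular, $\mu(d+3-2\mu)\le h(S)$.
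\end{lem}

\begin{proof}
The sets exist because $h(S)<d+1$ gives $e<\min(|S|,|\bar S|)$. The vector
\[y=\one_S-\frac{|S|}n\one-\alpha(\one_P-\one_{P'})\]
is orthogonal to $\one$. Dividing $\mu|y|^2\le y^TLy$ by $e$ gives
\[\mu\Big(\frac{d+1}{h(S)}-2\alpha+2\alpha^2\Big)\le(1-2\alpha)^2+\kappa\alpha^2.\]
Taking $\alpha=(2-\mu)/(\kappa+4-2\mu)$ yields \eqref{cutineq}. Since $\kappa\le2(d-1)$, it follows that $h(S)\ge\mu\big(d+1+\frac12(2-\mu)^2\big)\ge\mu(d+3-2\mu)$.
\end{proof}

\begin{lem}\label{order}
If all $t$ parts are large, then one of the following holds.
\begin{enumerate}
\item[(i)] Some set $S$ has $h(S)<q-1/t$.
\item[(ii)] We have $\gcd(t,q)\ge3$. Moreover, for some $s$ with $t/4\le s\le3t/4$ and $t\mid qs$, some union $S$ of $s$ parts has $e(S,\bar S)\le qs(t-s)/t$.
\end{enumerate}
In either case some set $S$ has $h(S)\le q$.
\end{lem}

\begin{proof}
Order the parts so that, for each $s$, the part $V_{s+1}$ has the most edges to $S_s=V_1\cup\dots\cup V_s$ among the remaining parts. Put $a_s=e(S_s,V_{s+1})$. Then $\sum_sa_s$ is the number of crossing edges, and $e(S_s,\bar S_s)\le a_s(t-s)$. Hence $h(S_s)\le a_st/s$. If $a_s<qs/t$ for some $s$, then $h(S_s)\le q-1/s$, and (i) holds.

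Otherwise, let $j$ be the number of $s$ with $a_s=qs/t$, and put $\gamma=\gcd(t,q)$. Pairing $s$ with $t-s$ in the sum below, we obtain
\[(m+1)(t-1)-1\ge\sum_{s=1}^{t-1}\Big(\Big\lfloor\frac{qs}t\Big\rfloor+1\Big)-j=(m+1)(t-1)+\frac{\gamma-1}2-j.\]
So $j\ge(\gamma+1)/2$. The values of $s$ counted by $j$ are among the $\gamma-1$ multiples of $t/\gamma$ in $(0,t)$, so $\gamma\ge3$. At most $(\gamma-1)/2$ of these multiples lie outside $[t/4,3t/4]$, and (ii) follows.
\end{proof}

\begin{prop}\label{sparse}
If $d\ge4m-1$, then some set $S$ has $h(S)\le q$.
\end{prop}

\begin{proof}
By Lemma \ref{order}, we may assume that there is a small part, so that \eqref{small} holds. Let $k$ be the number of large parts, and let $r_1$ be the least $r_i$. By \eqref{def}, $r_1\le q$.

If $r_1=q$, then at least $d+2$ parts have $r_i=q$. By parity each has at least $d+2$ vertices. Hence
\[h(V_1)\le(d+1)q\Big(\frac1{d+2}+\frac1{(d+1)(d+2)}\Big)=q.\]

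If $r_1\le q-1$ and $h(V_1)>q$, then $r_1k/(k-1)>q$. This gives $k\le k(q-r_1)\le q-1$. The left side of \eqref{small} is then at most $2q-2=4m<d+2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}(b) and (c)]
Disconnected graphs have $\mu_2=0$ and may be ignored. For $d\ge4m-1$, Proposition \ref{sparse} and Lemma \ref{cut} give $\mu(d+3-2\mu)\le q$. Since $\mu<1$, this proves (b).

By \eqref{first}, $\mu\le q/(d+1)$. So $\mu-\frac q{d+3}$ is at most $\frac{2\mu^2}{d+3}$ when $d\ge4m-1$, and at most $\frac{2q}{(d+1)(d+3)}$ in any case. As $d+1<2q$ when $d<4m-1$, the lower bound in (c) follows.

For the upper bound, Theorem \ref{source} and Lemma \ref{examples} give $\theta>q/(d+3)$. By \eqref{eps},
\[\frac\theta\varepsilon\ge\frac{q(d-1-\theta)}{d+3}\ge\frac{15}{14},\]
where we use $\theta<1/2$ if $d=4$ and $\theta<1$ otherwise. Then \eqref{theta} gives $\theta-\frac q{d+3}=\frac{\theta(\theta-\varepsilon)}{d+3}\ge\frac{q^2}{15(d+3)^3}$.
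\end{proof}

\section{Bounding the second eigenvalue}\label{bound}

In this section and the next, $d\ge15000\,m^{3/2}$. We use this only through the inequalities
\[d\ge5000q\qquad\text{and}\qquad\eta:=\frac{2q^2}{d^2}<\frac1{12q}.\]

\begin{prop}\label{structure}
Suppose that $\mu\ge\theta$. Then every part of the deficient partition has size $d+1$. The number $t$ of parts satisfies $t\le q$ and $\gcd(t,q)\ge3$, and $r_i\ge q-q/t-\eta$ for all $i$. Moreover,
\[|\mu(d+3-\mu)-q|\le32q/d^2.\]
\end{prop}

\begin{proof}
The function $x(d+3-2x)$ increases on $[0,1]$, and $\theta(d+3-2\theta)=q-\theta(\theta+\varepsilon)\ge q-\eta$ by \eqref{theta}. So Lemma \ref{cut} gives
\begin{equation}\label{hlow}
h(S)\ge q-\eta\quad\text{for every }S.
\end{equation}

\emph{Step 1. The number $k$ of large parts is less than $12q$.} We first find a union $S$ of $s\le3$ large parts with $e(S,\bar S)\le s(q-\frac12)$. If some $r_i\le q-1$, take $S=V_i$. Otherwise put $X=\{i:r_i=q\}$ and $Y=\{j:r_j\ge q+2\}$. By \eqref{def}, $|X|>\sum_{j\in Y}(r_j-q-1)$. If a part in $X$ is adjacent to a part not in $Y$, take their union.

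In the remaining case, all $q|X|$ edges leaving the parts in $X$ end in parts in $Y$. So some $j\in Y$ receives more than $q(r_j-q-1)$ of them. The inequality $r_j>q(r_j-q-1)$ forces $r_j=q+2$. Thus $V_j$ receives more than $q$ of these edges, and is adjacent to two parts in $X$. The union of these three parts has at most $3q-2$ outgoing edges, as required.

If $k\ge12q$, then $h(S)\le(q-\frac12)\frac{k}{k-3}<q-\frac14$, contrary to \eqref{hlow}.

\emph{Step 2. All parts are large.} By \eqref{hlow}, each large part has
\[r_i\ge(q-\eta)\frac{k-1}k\ge q-\frac qk-\eta.\]
So the left side of \eqref{small} is at most $k(1+\eta)+q<13q+1$, and there is no small part. Hence $t=k<12q$ and $\eta<1/t$.

\emph{Step 3. A balanced cut.} By \eqref{hlow}, alternative (ii) of Lemma \ref{order} holds. In particular $\gcd(t,q)\ge3$. Take $S$ and $s$ as in (ii), and put $u=t-s$ and $e=e(S,\bar S)$. Then $(q-\eta)su/t\le e\le qsu/t$. The upper bound is an integer and $\eta su/t<1$, so $e=qsu/t\ge3qt/16$.

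Write $n=t(d+1)+\nu$ and $x=\nu/(t(d+1))$. One of $|S|/(s(d+1))$ and $|\bar S|/(u(d+1))$ is at least $1+x$, and both are at least $1$. Hence $h(S)/q\le1-\frac{x}{4(1+x)}$. By \eqref{hlow} we have $x<1$, and so
\begin{equation}\label{mass}
h(S)/q\le1-x/8.
\end{equation}

Apply Lemma \ref{cut} to $S$, and put $b_i=|(P\cup P')\cap V_i|$. Then $b_i\le e$, $\sum b_i=2e$, and $\sum b_i^2\ge e^2/s+e^2/u=qe$. There are fewer than $(q+1)t/2<4e$ crossing edges. Therefore
\[\kappa e\le\sum_ib_i(|V_i|-b_i)+4e\le(2d+6-q+\nu)e.\]

\emph{Step 4. Conclusion.} Put $\Lambda=2(d+3-\mu)-q$ and $\Delta=\mu(d+3-\mu)-q$. Then $\Lambda\ge d$ and $\kappa+4-2\mu\le\Lambda+4+\nu$. From \eqref{cutineq} and \eqref{mass},
\[\frac{\mu(d+1)}q\le\Big(1-\frac x8\Big)\Big(1-\frac{(2-\mu)^2}{\Lambda+4+\nu}\Big)\le1-\frac{(2-\mu)^2}\Lambda+\frac{4(4+\nu)}{d^2}-\frac x{16}.\]
We have $\mu(d+1)-q=\Delta-\mu(2-\mu)$ and $(2-\mu)q-\mu\Lambda=-2\Delta$. With these identities the inequality becomes
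\begin{equation}\label{final}
\frac\Delta q\Big(1-\frac{4-2\mu}\Lambda\Big)\le\frac{16}{d^2}+\nu\Big(\frac4{d^2}-\frac1{16t(d+1)}\Big).
\end{equation}
The second factor on the left lies in $[\frac12,1]$. Since $\mu\ge\theta$, \eqref{theta} gives $\Delta\ge-\theta\varepsilon\ge-2q/d^2$. So the left side is at least $-2/d^2$. Since $t<12q$ and $d\ge5000q$, the coefficient of $\nu$ is less than $-18/d^2$. Thus $\nu=0$, and then \eqref{final} gives $\Delta\le32q/d^2$.

All parts now have size $d+1$, so every $r_i$ is even. By \eqref{def}, some $r_i\le q-1$. Then \eqref{hlow} gives $q-\eta\le(q-1)t/(t-1)$, that is, $t\le q+\eta(t-1)<q+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemma \ref{examples}, some $d$-regular graph has $\sigma\le m$ and $\mu_2\ge\theta$. By Proposition \ref{structure}, there are only finitely many such graphs. So extremal graphs exist, and the proposition applies to them. The estimate follows because $x(d+3-x)$ has derivative greater than $d$ on $[0,1]$.
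\end{proof}

\section{The Prime Case}\label{prime}

Let $q$ be prime, and let $G$ be a $d$-regular graph with $\sigma(G)\le m$ and $\mu_2(G)\ge\theta$. We will show that $\mu_2(G)=\theta$. Put $r=q-1$ and $\varphi=\varphi_q(z)=\theta/q$, and let $\tau_j$ and $c_j$ be defined with $\ell=q$.

By Proposition \ref{structure}, a deficient partition has exactly $q$ parts, each of size $d+1$. By the same proposition and \eqref{def},
\begin{equation}\label{excess}
r_i\ge r\ \text{ for all }i,\qquad\sum_i(r_i-r)\le q-3.
\end{equation}
So there are between $mq$ and $mq+m-1$ crossing edges, and at least three parts have $r_i=r$. Let $S$ be one of these parts. With $J$ the all-ones matrix, define
\[\Pi=\one_S\one_S^T+\tfrac1r\one_{\bar S}\one_{\bar S}^T,\qquad T=\Pi-A-I,\qquad Q=L-\theta I+\tfrac\theta nJ,\qquad N=\Pi-\tfrac\theta nJ.\]
Then $T\one=0$ and $zI+T=Q+N$. The matrix $Q$ is positive semidefinite because $\mu_2\ge\theta$. So is $N$, because $\Pi/(d+1)$ is the orthogonal projection onto the span of $\one_S$ and $\one_{\bar S}$. We also note that
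\begin{equation}\label{y0}
Ny_0=\one_S\qquad\text{for}\qquad y_0=\frac1{d+1}\Big(\one_S+\frac\varphi z\one\Big).
\end{equation}

\begin{lem}\label{layers}
There are pairwise disjoint sets $P_0\subset S$ and $P_1,\dots,P_{q-1}\subset\bar S$, each of size $r$, whose indicators $\xi_0,\dots,\xi_{q-1}$ form a chain for $T$. Moreover, $T\one_S=\xi_0-\xi_1$.
\end{lem}

\begin{proof}
Write $\Phi(\xi;y)=2y^T\xi-y^T(zI+T)y$. By \eqref{y0}, every vector $y$ satisfies
\[\Phi(\one_S;y)\le2y^TNy_0-y^TNy\le y_0^TNy_0=1+\varphi/z.\]
Put $\omega=T\one_S=L\one_S$. Write $\omega=\xi_0-\xi_1$, where $\xi_0$ and $\xi_1$ are supported on $S$ and $\bar S$, respectively. They count the edges of the cut at each vertex, so each has sum $r$. Substituting $y=(\one_S-w)/z$ above gives
\begin{equation}\label{start}
\Phi(\omega;w)\le r(1-z\varphi)\quad\text{for all }w.
\end{equation}

\emph{The first two sets.} Write $|\omega|^2=2r+b$, where $b=\sum_v|\omega_v|(|\omega_v|-1)\ge0$. We have $\xi_1^TT\xi_1=r-|\xi_1|^2-\xi_1^TA\xi_1\le0$. Outside the block $\bar S\times\bar S$, row $v$ of $T$ has at most $2|\omega_v|$ nonzero entries, each equal to $\pm1$. Hence $\omega^TT\omega\le2\sum_v|\omega_v|^3\le4r+2qb$. Also $1-z\varphi\le2/z$ by \eqref{eps}. Taking $w=\omega/z$ in \eqref{start} now gives $b(z-2q)\le4r$, so $b=0$.

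Thus $\xi_0$ and $\xi_1$ are the indicators of sets $P_0$ and $P_1$ of size $r$. The non-edges in $S$ form a perfect matching of $P_0$, so $T\xi_0=\xi_0-\xi_1$.

For $y\perp\xi_0$, take $w=\varphi\xi_0-(1-\varphi)y$ in \eqref{start}. The left side equals $2\varphi r-\varphi^2r(z+1)+(1-\varphi)^2\Phi(\xi_1;y)$. Therefore
\[\Phi(\xi_1;y)\le r\Big(1-\frac{z\varphi}{1-\varphi}\Big)=\frac r{\tau_1}.\]

\emph{The inductive step.} Let $1\le j\le q-2$. Suppose that $P_0,\dots,P_j$ have been found, that \eqref{chain} holds for all indices below $j$, and that
\begin{equation}\label{ind}
\Phi(\xi_j;y)\le r/\tau_j\quad\text{for all }y\perp\xi_0,\dots,\xi_{j-1}.
\end{equation}
Since $\Pi\xi_j=\one_{\bar S}$, the vector $T\xi_j$ is integral, and $\xi_j^TT\xi_j=-\xi_j^TA\xi_j$. Taking $y=\xi_j/z$ in \eqref{ind} gives $\xi_j^TA\xi_j\le rz/(\tau_j\tau_{j+1})<1$. Hence $\xi_j^TT\xi_j=0$.

Define $\xi=\xi_{j-1}-(-1)^jT\xi_j$, an integer vector with sum $r$. By the symmetry of $T$ and the relations already known, $\xi$ is orthogonal to $\one_S,\xi_0,\dots,\xi_j$. For $y\perp\xi_0,\dots,\xi_j$, apply \eqref{ind} to the vector $(\xi_j+(-1)^jy)/\tau_j$. This gives
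\begin{equation}\label{next}
\Phi(\xi;y)\le r(z-\tau_j)=r/\tau_{j+1}.
\end{equation}
Optimizing over multiples of $\xi$ and using $\tau_{j+1}\ge z-1$, we obtain
\[(z-1)|\xi|^4\le r\,\xi^T(zI+T)\xi=r\big((z-1)|\xi|^2+r-\xi^TA\xi\big).\]
Write $|\xi|^2=r+b$, where now $b=\sum_v\xi(v)(\xi(v)-1)\ge0$. The negative entries of $\xi$ have total absolute value at most $b/2$, so $-\xi^TA\xi\le b(r+b/2)$. Therefore
\[(z-1)b(r+b)\le r\big(r+b(r+b/2)\big).\]
If $b\ge1$, this gives $z-1\le2r$, which is false. So $b=0$, and $\xi$ is the indicator of a set $P_{j+1}\subset\bar S$ of size $r$, disjoint from the earlier sets. With $\xi_{j+1}=\xi$, the relation \eqref{chain} holds for $j$, and \eqref{next} is \eqref{ind} for $j+1$.
\end{proof}

Put $\Omega=P_0\cup\dots\cup P_{q-1}$. Since $\Pi\one_\Omega=r\one$, the vector $\zeta$ of this chain is
\begin{equation}\label{zeta}
\zeta=T\one_\Omega=r\one-(A+I)\one_\Omega.
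\end{equation}
Put $c=c_{q-1}$, which is nonzero, and define
\[y=\frac1z\one_{S\setminus P_0}+\sum_{j=0}^{q-1}c_j\xi_j.\]
Since $T\one_{S\setminus P_0}=0$, equation \eqref{solve} gives $(zI+T)y=\one_S+c\zeta$. Summing entries yields $\one^Ty=(d+1)/z$. Also $\one_S^Ty=(d+1-r\varphi)/z=1+\varphi/z$. These two sums agree with those of $y_0$, so $Ny=\one_S$. Hence
\begin{equation}\label{Qy}
Qy=c\zeta.
\end{equation}

The vector $\zeta=T\one_\Omega$ is orthogonal to $\one_{S\setminus P_0}$ and, by \eqref{chain}, to $\xi_0,\dots,\xi_{q-2}$. Moreover, $\xi_{q-1}^T\zeta=r-\xi_{q-1}^TA\xi_{q-1}\le r$. Thus $y^TQy\le c^2r$. The Cauchy--Schwarz inequality for $Q$ now gives
\begin{equation}\label{CS}
(w^T\zeta)^2\le r\,w^TQw\quad\text{for all }w.
\end{equation}

\begin{lem}\label{omega}
The set $\Omega$ consists of ports and meets every part in $r$ vertices. Furthermore, $\zeta=W\one_\Omega$ and $\|\zeta\|_1\le2q$.
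\end{lem}

\begin{proof}
Exchanging two non-ports of one part is an automorphism of $G$ that preserves $S$, so it preserves every $\xi_j$. Each part has more than $r$ non-ports, so no $P_j$ contains one.

Take $w=\one_{V_i}$ in \eqref{CS}. We have $w^TQw\le w^TLw=r_i<2q$, and
\[w^T\zeta=(d+1)(r-|\Omega\cap V_i|)+\one_\Omega^TLw,\qquad|\one_\Omega^TLw|\le r_i.\]
Since $d>4q$, it follows that $|\Omega\cap V_i|=r$.

Thus $BB^T\one_\Omega=r\one$, and \eqref{zeta} becomes $\zeta=W\one_\Omega=-W\one_{\bar\Omega}$. By \eqref{excess},
\[\|\zeta\|_1\le2\sum_{v\notin\Omega}D_v\le2\Big(\sum_ir_i-qr\Big)\le2q.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $S'$ be a second part with $r$ outgoing edges, and use primes for the objects built from it. We claim that $\Omega'=\Omega$.

By \eqref{CS} and $y'^TQy'\le c^2r$, we have $|y'^T\zeta|\le r|c|$. Since $\zeta=W\one_\Omega$ vanishes on non-ports,
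\[y'^T\zeta=\sum_{j=0}^{q-1}c_j\,\xi_j'^T\zeta.\]
The numbers $\xi_j'^T\zeta$ are integers of absolute value at most $2q$, and $|c_{j+1}|\le|c_j|/(z-1)$. If the first nonzero one had index $j\le q-2$, we would get
\[|y'^T\zeta|\ge|c_j|\Big(1-\frac{2q}{z-2}\Big)\ge\frac{z-1}2|c|>r|c|.\]
Hence $\xi_j'^T\zeta=0$ for $0\le j\le q-2$.

By Lemma \ref{omega}, $\Pi'\one_\Omega=r\one$, so $\zeta=T'\one_\Omega$. The chain relations for $T'$ now give
\[|\Omega\cap P'_{j+1}|=|\Omega\cap P'_{j-1}|\qquad(0\le j\le q-2),\]
where $P'_{-1}=P'_0$. The part $S'$ has exactly $r$ ports, namely the vertices of $P_0'$, so $P_0'\subseteq\Omega$ by Lemma \ref{omega}. Therefore every $P_j'$ lies in $\Omega$, which proves the claim.

By \eqref{zeta} we have $\zeta'=\zeta$, so $Q(y-y')=0$ by \eqref{Qy}. The vector $y-y'$ is orthogonal to $\one$, and it equals $1/z$ on the non-ports of $S$. So $\theta$ is an eigenvalue of $L$, and $\mu_2(G)=\theta$. Together with Lemma \ref{examples}, this proves that $g(m,d)=d-\theta=\lambda_2(\G)$, and that every Steiner system of order $q$ gives an extremal graph.

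Finally, suppose that $G$ is extremal with exactly $mq$ crossing edges. Then every $r_i$ equals $r$, and Lemma \ref{layers} applies to every part. So each port has $D_v=1$, and the nonzero entries of $W$ form disjoint cycles of alternating sign. Also $\Omega$ is the set of all ports, so $\zeta=0$.

At a non-port of a part $V_i\ne S$, the vector $T\xi_j$ has the entry $1-|P_j\cap V_i|$ for $j\ge1$. This entry vanishes by \eqref{chain} and $\zeta=0$. Hence $|P_j\cap V_i|=1$, and $T\xi_j=W\xi_j$ for all $j$. It follows that $P_j$ consists of the ports at distance $j$ from $P_0$ along the alternating cycles, and that crossing edges match $P_{q-1}$ to itself.

So an alternating cycle that leaves any part first returns to it after exactly $q$ crossing edges. It must close up at that point, since otherwise two parts would be joined by two edges, contrary to $|P_1\cap V_i|=1$. Thus $G=G_d(\C)$ for a collection $\C$ of $q$-cycles. The equalities $|P_{2k}\cap V_i|=1$ for $1\le k\le m$ say that $\C$ is a Steiner system.
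\end{proof}

\section{Open Problems}

We have not found the exact value of $g(m,d)$ when $2m+1$ is composite. For $d\ge15000\,m^{3/2}$, Theorem \ref{main}(a) determines it to within $O(m/d^3)$ and bounds the order of the extremal graphs.

When $2m+1$ is prime, Theorems \ref{main} and \ref{not} do not locate the degree from which $\G$ is extremal. Is $d\ge3m$ enough? It also remains to describe the extremal graphs with more than $m(2m+1)$ crossing edges.

\end{document}
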